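\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\rm E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence and Uniqueness for Second Order Backward Stochastic Differential Equations under the Wiener Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Given a non-degenerate diffusion $X$ in $\R^d$, we consider the second order backward stochastic differential equation (2BSDE)
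$$
dY_t=f(t,X_t,Y_t,Z_t,\Gamma_t)\,dt+Z_t'\circ dX_t,\quad
dZ_t=A_t\,dt+\Gamma_t\,dX_t,\quad Y_T=g(X_T).
$$
Cheridito, Soner, Touzi and Victoir proved uniqueness when the associated fully non-linear PDE has comparison and $\Gamma$ is Lipschitz along the paths of $X$.

We work with the larger class of locally bounded solutions whose $\Gamma$ is continuous in conditional mean. Our main result is that such a solution exists if and only if the PDE has a classical solution $v$ with $\cL Dv$ locally bounded, where $\cL$ is the driftless Dynkin operator of $X$. The solution is then unique and equals $(v,Dv,D^2v,\cL Dv)$ along $X$. For Lipschitz $f$, comparison need not be assumed. No continuity of $\Gamma$ is needed if $d=1$, nor in higher dimensions under a condition of Cordes type. This condition is sharp for the heat equation: if $X$ is a Brownian motion, $f=-\frac c2\Tr[\Gamma]$ and $g=0$, then bounded solutions are unique if and only if $(d-1)(1-c)^2\le4c$.
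\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) go back to Bismut (1973) and Pardoux and Peng (1990). In a Markovian setting they represent solutions of semi-linear parabolic PDEs; see Pardoux and Peng (1992). To reach fully non-linear PDEs, Cheridito, Soner, Touzi and Victoir (2007), cited below as CSTV, let the generator depend on the diffusion coefficient $\Gamma$ of the process $Z$. They called the resulting system a second order BSDE (2BSDE).

The main theorem of CSTV has three essential hypotheses. The PDE satisfies a comparison principle for viscosity solutions. The 2BSDE has a solution in which $Z$, $\Gamma$ and the drift $A$ of $Z$ are bounded by a polynomial in the state $X$. And $\Gamma$ is a locally Lipschitz function of time and state along paths. The conclusion is that the solution is unique in this class, and that $Y_t=v(t,X_t)$ for a continuous viscosity solution $v$. Regularity of $\Gamma$ enters through the small time behavior of double stochastic integrals, which is studied in Cheridito et al.\ (2005). Continuity of the controls is also imposed in the related target problems of Soner and Touzi (2009).

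Soner et al.\ (2012) showed that some restriction is necessary: a linear 2BSDE in dimension one can have several square integrable solutions. They also pointed out that CSTV left existence open, except when the PDE has a smooth solution. They then changed the problem and required the equation to hold under a family of mutually singular measures. This gives a well-posedness theory for non-linearities that are convex in the Hessian; see Soner et al.\ (2012, 2013), Possama\"i et al.\ (2018) and, in the setting of $G$-expectations, Hu et al.\ (2014). These results concern a different equation. For the original one, we know of no existence criterion, and of no result that decides whether boundedness of $Z$, $\Gamma$ and $A$ suffices for uniqueness.

In this paper we answer both questions for the original equation, with no convexity assumption. First, we show that a solution exists exactly when the PDE has a classical solution $v$ for which $\cL Dv$ is locally bounded, $\cL$ being the driftless Dynkin operator of $X$. In particular, the viscosity solution in the theorem of CSTV is always classical, and all four components of the solution are determined by $v$. Second, if the generator is Lipschitz in $(y,z,\gamma)$ and merely continuous in $(t,x)$, then comparison becomes part of the conclusion. Third, the Lipschitz condition on $\Gamma$ can always be weakened to continuity in conditional mean. It can be removed altogether if $d=1$, and for $d\ge2$ if the generator satisfies an algebraic inequality reminiscent of the condition of Cordes (1956). Finally, for the heat equation this inequality is necessary: when it fails, there are bounded solutions with zero terminal value and any prescribed initial value. We prove necessity only for this family of equations.

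The paper is organized as follows. Section \ref{sec:not} fixes the notation. Section \ref{sec:pde} constructs a solution of the 2BSDE from a solution of the PDE. Section \ref{sec:main} proves the converse, together with uniqueness; the main result is Theorem \ref{thm:main}. The counterexample is given in Section \ref{sec:ex}. Numbered statements of CSTV refer to the preprint of September 2005.

\section{Notation and definitions}\label{sec:not}

We write $\cS^d$ for the symmetric $d\times d$ matrices with their usual order, $I$ for the identity, $B'$ for the transpose and $|B|$ for the operator norm. A horizon $T>0$ and a growth exponent $p\ge0$ are fixed. Let $W$ be the coordinate process on the completed $d$-dimensional Wiener space, and let $\mathbb F^{t,T}$ be the augmented filtration of $(W_s-W_t)_{s\in[t,T]}$.

The functions $\mu:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are locally Lipschitz with at most linear growth, and $\sigma(x)$ is invertible for every $x$. We put $a=\sigma\sigma'$ and denote by $X^{t,x}$ the solution of
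\begin{equation}\label{sde}
dX_s=\mu(X_s)\,ds+\sigma(X_s)\,dW_s,\quad s\in[t,T],
\end{equation}
with $X_t=x$. With $\cL\varphi=\varphi_t+\frac12\Tr[aD^2\varphi]$, It\^o's formula reads
\begin{equation}\label{ito}
d\varphi(s,X_s)=\cL\varphi(s,X_s)\,ds+D\varphi(s,X_s)'\,dX_s .
\end{equation}
The functions $f:[0,T)\times\R^d\times\R\times\R^d\times\cS^d\to\R$ and $g:\R^d\to\R$ are continuous throughout.

\begin{definition}
A solution of the {\rm 2BSDE} started at $(t,x)\in[0,T)\times\R^d$ is an $\mathbb F^{t,T}$-progressively measurable process $(Y,Z,\Gamma,A)$ with values in $\R\times\R^d\times\cS^d\times\R^d$ such that $Y$ is continuous on $[t,T]$ and, with $X=X^{t,x}$,
\begin{equation}\label{bsde}
\begin{aligned}
dY_s&=f(s,X_s,Y_s,Z_s,\Gamma_s)\,ds+Z_s'\circ dX_s,&& s\in[t,T),\\
dZ_s&=A_s\,ds+\Gamma_s\,dX_s,&& s\in[t,T),\\
Y_T&=g(X_T).
\end{aligned}
\end{equation}
Here $Z_s'\circ dX_s=Z_s'\,dX_s+\frac12\Tr[a(X_s)\Gamma_s]\,ds$.
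\end{definition}

Solutions that agree $ds\times dP$-almost everywhere are identified. The associated PDE is
\begin{equation}\label{pde}
-v_t+f(t,x,v,Dv,D^2v)=0\ \mbox{ on }[0,T)\times\R^d,\qquad v(T,\cdot)=g .
\end{equation}
For viscosity solutions we follow Crandall et al.\ (1992); test functions may equivalently be taken in $C^\infty$ or in $C^{1,2}$. A viscosity solution $v$ of \eqref{pde} has \emph{growth $p$} if $|v|\le C(1+|x|^p)$ and both its semicontinuous envelopes equal $g$ at time $T$.

For integers $N>1/T$, set $K_N=[0,T-1/N]\times\{|x|\le N\}$. A property of functions on $[0,T)\times\R^d$ holds \emph{locally} if it holds on every $K_N$. The space $W^{1,2}_q$ consists of the functions $u$ with $u,u_t,Du,D^2u\in L^q$. We use three classical facts.

\medskip\noindent
{\bf (F1)} For $s>t$, the law of $X^{t,x}_s$ is equivalent to Lebesgue measure. Indeed, the diffusion killed outside a ball has a strictly positive transition density (Aronson, 1968), and $X^{t,x}$ does not explode.

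\medskip\noindent
{\bf (F2)} Let $O$ be an open ball and $\beta$ a bounded Borel function. The equation $\cL u+\mu'Du=\beta$ in $(0,T)\times O$ has a solution that vanishes for $t=T$ and for $x\in\partial O$, and lies in $W^{1,2}_q$ for all $q<\infty$. If $u\in W^{1,2}_q$ with $q>d+2$, then $u$ and $Du$ are continuous on the closed cylinder (Ladyzenskaya et al., 1968, Theorem IV.9.1 and Lemma II.3.3).

\medskip\noindent
{\bf (F3)} Formula \eqref{ito} holds for $\varphi\in W^{1,2}_q$, $q>d+2$, up to the exit time from the cylinder (Krylov, 1980, Section 2.10).

\section{From the PDE to the 2BSDE}\label{sec:pde}

\begin{definition}
A continuous function $v:[0,T]\times\R^d\to\R$ is a \emph{regular solution} of \eqref{pde} if
\begin{itemize}
\item[{\rm(i)}] $v\in C^{1,2}([0,T)\times\R^d)$ solves \eqref{pde}, and $|v|\le C(1+|x|^p)$ for some $C$;
\item[{\rm(ii)}] $Dv$ is locally in $W^{1,2}_q$ for all $q<\infty$, and $\cL Dv$ is locally bounded.
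\end{itemize}
\end{definition}

Let $v$ be a regular solution, and choose a locally bounded Borel version of $\cL Dv$. Applying \eqref{ito} to $v$ and, by (F3), to $Dv$, we see that
\begin{equation}\label{rep}
(Y_s,Z_s,\Gamma_s,A_s)=(v,Dv,D^2v,\cL Dv)(s,X^{t,x}_s)
\end{equation}
solves the 2BSDE started at $(t,x)$. This is the observation of Section 3 of CSTV, with weak derivatives in place of continuous ones.

\section{From the 2BSDE to the PDE}\label{sec:main}

We shall use the following conditions, of which the first is always in force.

\medskip\noindent
{\bf (H1)} $f(t,x,y,z,\gamma+B)\le f(t,x,y,z,\gamma)$ whenever $B\ge0$.

\medskip\noindent
{\bf (H2)} For all $(t,x,y,z,\gamma)$, all $B\in\cS^d$ and every positive eigenvalue $\lambda$ of $B$,
$$
f(t,x,y,z,\gamma+B)-f(t,x,y,z,\gamma)\le\frac1{2\lambda}\Tr[a(x)B^2]-\frac12\Tr[a(x)B].
$$

\noindent
{\bf (H3)} The PDE \eqref{pde} has comparison with growth $p$. That is, $u\le w$ whenever $u$ is an upper semicontinuous viscosity subsolution, $w$ is a lower semicontinuous viscosity supersolution, $u(T,\cdot)\le g\le w(T,\cdot)$, and $u,-w\le C(1+|x|^p)$ for some $C$.

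\medskip\noindent
{\bf (H4)} There is a constant $K$ such that, whenever $y\le\tilde y$,
$$
f(t,x,y,z,\gamma)-f(t,x,\tilde y,\tilde z,\tilde\gamma)\le
K\big\{\tilde y-y+(1+|x|)|z-\tilde z|+(1+|x|^2)|\gamma-\tilde\gamma|\big\}.
$$

Conditions (H1) and (H3) are (A4) and (A5) of CSTV. The right-hand side in (H2) vanishes if $B\ge0$ has rank one. Hence (H2) implies (H1), and \emph{for $d=1$ the two conditions are the same}.

\subsection{Admissible solutions}

In this subsection and the next we allow any filtration $(\cF_s)_{s\in[t,T]}$ satisfying the usual conditions for which $W$ is a Brownian motion, and any solution $X$ of \eqref{sde} with $\cF_t$-measurable initial value.

A progressively measurable process $U$ is \emph{locally bounded} if for every $N$ there is a constant $m_N$ such that, for all $s$, $|U_s|\le m_N$ a.s.\ on $\{(s,X_s)\in K_N\}$. It is \emph{mean continuous} if for every $N$ there is a deterministic function $\omega_N$ with $\omega_N(0+)=0$ such that, for all $s$ and $0<h<1/N$,
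\begin{equation}\label{mc}
\E\Big[\frac1h\int_s^{s+h}\big(|U_r-U_s|\wedge1\big)\,dr\,\Big|\,\cF_s\Big]\le\omega_N(h)
\quad\mbox{a.s.\ on }\{(s,X_s)\in K_N\}.
\end{equation}
The mean continuous processes form a vector space. It contains $u(s,X_s)$ for every continuous $u$ on $[0,T)\times\R^d$, and every It\^o process with locally bounded coefficients.

\begin{definition}
A solution of \eqref{bsde} is of \emph{class $\cB$} if
\begin{itemize}
\item[{\rm(B1)}] $Z$, $\Gamma$ and $A$ are locally bounded;
\item[{\rm(B2)}] $|Y_s|\le C(1+|X_s|^p)$ for a constant $C$, and for all $N,\eps>0$ there is $h>0$ such that $|Y_s-g(X_s)|\le\eps$ a.s.\ on $\{|X_s|\le N\}$ for all $s\ge T-h$.
\end{itemize}
It is of \emph{class $\cC$} if, in addition, $\Gamma$ is mean continuous. We call it \emph{admissible} if it is of class $\cC$, or if it is of class $\cB$ and {\rm(H2)} holds.
\end{definition}

The solution \eqref{rep} is of class $\cC$. No bound on $Z$, $\Gamma$ or $A$ is required as $s\to T$ or $|X_s|\to\infty$.

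\begin{remark}\label{rem:class}
CSTV require, for some constants $m,p_4,p_5$,
\begin{gather}
\max\{|Z_s|,|\Gamma_s|,|A_s|\}\le m(1+|X_s|^{p_4}),\label{cstv1}\\
|\Gamma_r-\Gamma_s|\le m(1+|X_r|^{p_5}+|X_s|^{p_5})(|r-s|+|X_r-X_s|).\label{cstv2}
\end{gather}
Under their growth assumptions, and with their exponent $p$, such a solution is of class $\cC$. Indeed, (B1) and \eqref{mc} are immediate. Moreover $|g|\le C(1+|x|^p)$, and the It\^o drift of $Y$ is bounded by $C(1+|X_s|^p+|Y_s|)$. The initial value of $Y$ is deterministic, so $Y$ is square integrable by Gronwall's lemma. Applying that lemma backwards to $r\mapsto\E[|Y_r|\,|\,\cF_s]$ gives $|Y_s|\le C(1+|X_s|^p)$. It follows that
$$
\big|Y_s-\E[g(X_T)\,|\,\cF_s]\big|\le C(T-s)(1+|X_s|^p).
$$
Since $\E[g(X^{s,x}_T)]\to g(x)$ locally uniformly as $s\to T$, we obtain (B2).
\end{remark}

\subsection{A minimum principle}

For each $N$ define
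$$
F_N(x,B)=\max\big\{f(s,x,y,z,\gamma+B)-f(s,x,y,z,\gamma):\ s\le T-\tfrac1N,\ |y|,|z|,|\gamma|\le N\big\}.
$$
This function is continuous, $F_N(x,0)=0$, and $F_N(x,B)\le0$ for $B\ge0$. Under (H2), $F_N(x,B)$ is bounded above by the right-hand side in (H2).

Given $(t_0,x_0)\in[t,T)\times\R^d$, let $Q_\rho=\{(s,x):|s-t_0|\le\rho,\ |x-x_0|\le\rho\}$. We call $(t_0,x_0)$ a \emph{contact point} of a real process $y$ if for all $\rho,\eta>0$ there is an $s\in[t,T)$ with $P[(s,X_s)\in Q_\rho,\ y_s<\eta]>0$.

\begin{lemma}\label{lem:min}
Let $y,z,\gamma,\alpha,\phi$ be locally bounded processes, with $\gamma$ symmetric, such that
\begin{equation}\label{lin}
dy_s=\phi_s\,ds+z_s'\circ dX_s,\qquad dz_s=\alpha_s\,ds+\gamma_s\,dX_s,\qquad s\in[t,T).
\end{equation}
Assume that {\rm(i)} $\gamma$ is mean continuous, or {\rm(ii)} {\rm(H2)} holds. Let $F=F_N$ for some $N$, and let $0<\eps<\min\{1,T-t_0\}$. Suppose that for every $s$, a.s.\ on $\{(s,X_s)\in Q_\eps\}$, we have $y_s\ge0$ and
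\begin{equation}\label{strict}
\phi_s\le F(X_s,\gamma_s)-\eps\quad\mbox{whenever }y_s\le\eps\mbox{ and }|z_s|\le\eps .
\end{equation}
Then $(t_0,x_0)$ is not a contact point of $y$.
\end{lemma}

Case (i) adapts the blow-up argument in the proof of Theorem 4.2 of CSTV. That argument is not available in case (ii), where we construct a Lyapunov function in $(y,z)$.

\begin{proof}[Proof in case {\rm(i)}]
Suppose that $(t_0,x_0)$ is a contact point, and let $h_n=1/n$. There are times $s_n$ and events $E_n\in\cF_{s_n}$ of positive probability on which $(s_n,X_{s_n})\in Q_{h_n}$ and $y_{s_n}<h_n^2$. Write $z_{s_n}=|z_{s_n}|e_n$ with an $\cF_{s_n}$-measurable unit vector $e_n$. After shrinking $E_n$ and passing to a subsequence, $(z_{s_n},e_n,\gamma_{s_n})$ converges uniformly on $E_n$ to a constant $(\bar z,\bar e,\bar\gamma)$. We work under $P_n=P[\,\cdot\,|E_n]$, with expectation $\E_n$, and put
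$$
\theta_n=(s_n+h_n)\wedge\inf\{r\ge s_n:|X_r-X_{s_n}|\ge\eps/3\}.
$$
For large $n$, all processes in \eqref{lin} are bounded on $[s_n,\theta_n]$ by one constant. Hence $P_n[\theta_n=s_n+h_n]\to1$, and the oscillations of $X$, $y$ and $z$ on this interval tend to zero in probability. The vector $w_n=h_n^{-1/2}(X_{\theta_n}-X_{s_n})$ converges in law to a centered Gaussian with covariance $a(x_0)$. By \eqref{mc},
\begin{equation}\label{osc}
\E_n\int_{s_n}^{\theta_n}|\gamma_r-\gamma_{s_n}|^2\,dr=o(h_n).
\end{equation}
The remainder
$$
\rho_r=z_r-z_{s_n}-\gamma_{s_n}(X_r-X_{s_n})=\int_{s_n}^r\alpha_u\,du+\int_{s_n}^r(\gamma_u-\gamma_{s_n})\,dX_u
$$
therefore satisfies $\E_n\sup_{[s_n,\theta_n]}|\rho|^2=o(h_n)$. Using \eqref{osc} again for the covariation term, we get $\E_n|\int_{s_n}^{\theta_n}\rho_r'\circ dX_r|=o(h_n)$. Since $\gamma_{s_n}$ is symmetric,
\begin{equation}\label{exp}
0\le\frac{y_{\theta_n}}{h_n}=\frac{|z_{s_n}|}{\sqrt{h_n}}\,e_n'w_n+\frac12w_n'\bar\gamma w_n+\frac1{h_n}\int_{s_n}^{\theta_n}\phi_r\,dr+o(1),
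\end{equation}
where $o(1)$ tends to zero in probability.

Let $O$ be an open ball whose closure lies in the half-space $\{w:\bar e'w<0\}$. Then $\liminf P_n[w_n\in O]>0$, and on $\{w_n\in O\}$ the number $e_n'w_n$ is eventually below a negative constant. If $\bar z\neq0$, the first term on the right of \eqref{exp} tends to $-\infty$ on this event, while the next two stay bounded. This is impossible, so $\bar z=0$.

Consequently $y\le\eps$ and $|z|\le\eps$ on $[s_n,\theta_n]$ with probability tending to one. By \eqref{strict} and \eqref{osc}, the third term in \eqref{exp} is at most $F(x_0,\bar\gamma)-\eps+o(1)$. The first term is non-positive on $\{w_n\in O\}$. As $O$ is arbitrary, we obtain
$$
\tfrac12w'\bar\gamma w+F(x_0,\bar\gamma)\ge\eps
$$
on the half-space, and then for all $w\in\R^d$ by symmetry and continuity. Thus $\bar\gamma\ge0$ and $F(x_0,\bar\gamma)\ge\eps$, which contradicts (H1).
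\end{proof}

\begin{proof}[Proof in case {\rm(ii)}]
{\bf 1.} {\it Localization.} Suppose that $E\in\cF_s$ has positive probability, and that $(s,X_s)\in Q_{\eps/3}$ and $y_s<\eta$ on $E$. We derive a contradiction for an $\eta>0$ that does not depend on $s$ or $E$. We work under $P[\,\cdot\,|E]$. For $\delta\in(0,1)$ and $r\ge s$, the processes
\begin{align*}
\hat y_r&=y_r+\delta\,(r-s+|X_r-X_s|^2),&\hat z_r&=z_r+2\delta(X_r-X_s),\\
\hat\gamma_r&=\gamma_r+2\delta I,&\hat\phi_r&=\phi_r+\delta
\end{align*}
satisfy \eqref{lin} with the same $\alpha$. Let $\theta$ be the first time $r\ge s$ at which $r-s\ge\eps/3$, or $|X_r-X_s|\ge\eps/3$, or $\hat y_r\ge\eps$. On $[s,\theta]$, the processes $X,\mu(X),\hat z,\hat\gamma,\alpha,\hat\phi$ are bounded by a constant $M\ge1$ independent of $s$, $E$ and $\delta$. By \eqref{strict} and the continuity of $F$, we can fix $\delta$ so small that, almost everywhere on $[s,\theta)$,
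\begin{equation}\label{strict2}
\hat\phi_r\le F(X_r,\hat\gamma_r)-\eps/2\quad\mbox{whenever }|\hat z_r|\le\eps/2 .
\end{equation}
Take $\eta=\delta\eps^2/18$. Since $y\ge0$ on $[s,\theta]$, we have $\hat y_s<\eta$ and $\hat y_\theta\ge2\eta$. From now on we drop the hats.

\medskip\noindent
{\bf 2.} {\it The Lyapunov function.} Choose $\underline a,\bar a>0$ with $\underline aI\le a(x)\le\bar aI$ for $|x|\le M$, and set
$$
J(x,B,\lambda)=F(x,B)+\frac12\Tr[a(x)B]-\frac1{2\lambda}\Tr[a(x)B^2].
$$
By (H2), $J(x,B,\lambda)\le0$ if $\lambda$ is a positive eigenvalue of $B$. Since $F(x,0)=0$ and $\Tr[a(x)B^2]\ge\underline a|B|^2$, there is a $\lambda_0\in(0,1)$ such that
\begin{equation}\label{l0}
J(x,B,\lambda_0)\le\eps/4\quad\mbox{for }|x|,|B|\le M.
\end{equation}
Next choose $\lambda_1\ge\max\{2M,M^2/\eta\}$, and then $r_0\in(0,\eps/2]$ with $r_0^2\le\eta\lambda_0$ and $Mr_0\le\eps\lambda_0/8$. Because $\int_0^{r_0}dr/r=\infty$, there is a smooth non-decreasing function $\lambda:[0,\infty)\to[\lambda_0,\lambda_1]$ whose derivative $\dot\lambda$ satisfies
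$$
\bar a\,r\dot\lambda(r)\le\eps/4,\qquad\mbox{with }\lambda=\lambda_0\mbox{ near }0\mbox{ and }\lambda=\lambda_1\mbox{ on }[r_0,\infty).
$$
The function $H(z)=\int_0^{|z|}r/\lambda(r)\,dr$ is smooth, and for $|z|\le M$,
$$
0\le H(z)\le\frac{r_0^2}{2\lambda_0}+\frac{M^2}{2\lambda_1}\le\eta .
$$
With $\lambda$ and $\dot\lambda$ evaluated at $|z|$, we have $DH=z/\lambda$ and $D^2H=I/\lambda-\dot\lambda\,zz'/(|z|\lambda^2)$. Hence $R=y-H(z)$ satisfies $dR=b\,dr+\xi'\sigma(X)\,dW$, where $\xi=z-\gamma z/\lambda$ and
$$
b=\phi+\xi'\mu-\frac{\alpha'z}\lambda+\frac12\Tr[a\gamma]-\frac1{2\lambda}\Tr[a\gamma^2]+\frac{\dot\lambda}{2|z|\lambda^2}\,z'\gamma a\gamma z .
$$

\noindent
{\bf 3.} {\it The drift is negative where the noise is small.} If $|z|\le r_0$, then \eqref{strict2} and the choice of $r_0$ give $b\le\bar b(X,z,\gamma)$, where
$$
\bar b(x,z,B)=J(x,B,\lambda)+\frac{\bar a\dot\lambda}{2|z|\lambda^2}|Bz|^2+M\Big|z-\frac{Bz}\lambda\Big|-\frac{3\eps}8 .
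$$
This function is continuous on the compact set $\{|x|\le M,\ |z|\le r_0,\ |B|\le M\}$, since $\dot\lambda$ vanishes near $0$. Consider a point of this set with $Bz=\lambda(|z|)z$. If $z=0$, then $\bar b\le-\eps/8$ by \eqref{l0}. If $z\ne0$, then $\lambda(|z|)$ is an eigenvalue of $B$, and so
$$
\bar b\le\tfrac12\bar a|z|\dot\lambda-3\eps/8\le-\eps/4 .
$$
By compactness, there is a $\xi_0\in(0,r_0/2)$ such that $\bar b<0$ on this set wherever $|z-Bz/\lambda|\le\xi_0$. On the other hand, if $|z|\ge r_0$, then $\lambda=\lambda_1\ge2M$, and so $|\xi|\ge|z|/2>\xi_0$. We conclude that, almost everywhere on $[s,\theta)$, $|\xi|\le\xi_0$ implies $b<0$.

\medskip\noindent
{\bf 4.} Since $b$ is bounded and $a\ge\underline aI$, it follows that $b\le\frac\Lambda2\xi'a\xi$ for a large constant $\Lambda$. Then $e^{-\Lambda R}$, stopped at $\theta$, is a bounded submartingale. But $R_\theta\ge2\eta-\eta>y_s\ge R_s$ almost surely. This is a contradiction.
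\end{proof}

Under (H4) we fix $L$ so large that $\psi(t,x)=e^{L(T-t)}(1+|x|^2)^{(p+1)/2}$ satisfies
\begin{equation}\label{psi}
\psi_t+K\big\{\psi+(1+|x|)|D\psi|+(1+|x|^2)|D^2\psi|\big\}\le-\psi .
\end{equation}

\begin{lemma}\label{lem:uni}
Assume {\rm(H4)}. If $(Y^i,Z^i,\Gamma^i,A^i)$, $i=1,2$, are admissible solutions of \eqref{bsde} with the same $X$ and the same filtration, then $Y^1=Y^2$.
\end{lemma}

\begin{proof}
Let $k\ge0$ be the smallest number such that $Y^2_s-Y^1_s\le k\psi(s,X_s)$ a.s.\ for all $s$. It is finite by (B2). By symmetry it suffices to show that $k=0$, so suppose $k>0$. With $\psi$ and its derivatives evaluated at $(s,X_s)$, the processes
$$
y=Y^1-Y^2+k\psi\ge0,\qquad z=Z^1-Z^2+kD\psi,\qquad\gamma=\Gamma^1-\Gamma^2+kD^2\psi
$$
satisfy \eqref{lin} with $\alpha=A^1-A^2+k\cL D\psi$ and
$$
\phi=f(s,X,Y^1,Z^1,\Gamma^1)-f(s,X,Y^2,Z^2,\Gamma^2)+k\psi_t .
$$
For every $n\ge2$ there is an $s_n$ such that $y_{s_n}<k\psi/n$ with positive probability. On these events $Y^2_{s_n}-Y^1_{s_n}>k\psi/2$, so (B2) confines $(s_n,X_{s_n})$ to a fixed compact subset of $[t,T)\times\R^d$. By compactness, $y$ has a contact point $(t_0,x_0)$.

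If $y\le k$, then $0\le Y^2-Y^1\le k\psi$. In this case (H4) and \eqref{psi} yield
$$
f(s,X,Y^1,Z^1,\Gamma^1)-f(s,X,Y^2,Z^2,\Gamma^2+\gamma)+k\psi_t\le-k+K(1+|X|)|z| .
$$
Near $(t_0,x_0)$ and for large $N$, we therefore have $\phi\le F_N(X,\gamma)-k+K(1+|X|)|z|$ whenever $y\le k$. So \eqref{strict} holds for small $\eps$, which contradicts Lemma \ref{lem:min}.
\end{proof}

\subsection{Markov property and regularity}

We return to the Brownian filtrations of Section \ref{sec:not}.

\begin{proposition}\label{prop:markov}
Assume {\rm(H3)} or {\rm(H4)}, and let $(Y,Z,\Gamma,A)$ be an admissible solution started at $(0,x_*)$. Then for each $s$, $Y_s$ is a.s.\ a Borel function of $X_s^{0,x_*}$. Moreover, for each $(t,x)$, all admissible solutions started at $(t,x)$ have the same first component.
\end{proposition}

\begin{proof}
{\bf 1.} Assume (H4). The second claim is Lemma \ref{lem:uni}. For the first, fix $s\in(0,T)$. Let $\omega^1,\omega^2$ be Brownian paths on $[0,s]$ that lead to the same value of $X_s^{0,x_*}$ and are conditionally independent given this value. Continue both on $[s,T]$ with the same independent Brownian increments, and evaluate $(X^{0,x_*},Y,Z,\Gamma,A)$ along each of the two resulting Brownian motions.

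On $[s,T]$ the two copies of $X$ coincide, by pathwise uniqueness for \eqref{sde}. Both copies of $(Y,Z,\Gamma,A)$ solve \eqref{bsde} on $[s,T]$ in the filtration generated by $\omega^1$, $\omega^2$ and the common increments. They remain admissible, because in either filtration the conditional expectation in \eqref{mc} is obtained by integrating out the future increments. By Lemma \ref{lem:uni}, the two copies of $Y_s$ are equal. They are also independent and identically distributed given $X_s$. Hence the conditional law of $Y_s$ given $X_s$ is a point mass.

\medskip\noindent
{\bf 2.} Assume (H3), and take a second admissible solution, started at any $(t,x)$. Let $S$ be the closure in $[0,T]\times\R^d\times\R$ of the union of the sets $\{s\}\times{\rm supp}(X_s,Y_s)$, taken over all $s$ and both solutions. By (F1) and (B2), the fibre of $S$ over each point of $[0,T]\times\R^d$ is compact and non-empty. Let $\underline v$ and $\bar v$ be its minimum and maximum. Then $\underline v$ is lower and $\bar v$ is upper semicontinuous. By (B2), both are bounded by $C(1+|x|^p)$ and equal $g$ at time $T$. For both solutions, $\underline v(s,X_s)\le Y_s\le\bar v(s,X_s)$.

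Let $\varphi$ be smooth, and let $\underline v-\varphi$ have a local minimum equal to zero at $(t_0,x_0)$, where $t_0<T$. For one of the two solutions, $(t_0,x_0)$ is a contact point of $y=Y-\varphi(s,X_s)$, and $y\ge0$ near this point. Equation \eqref{lin} holds with $z=Z-D\varphi$, $\gamma=\Gamma-D^2\varphi$, $\alpha=A-\cL D\varphi$ and
$$
\phi=f(s,X,Y,Z,\Gamma)-\varphi_t\le F_N(X,\gamma)+f(s,X,Y,Z,D^2\varphi)-\varphi_t .
$$
The inequality holds near $(t_0,x_0)$ for large $N$. If $-\varphi_t+f(\cdot,\varphi,D\varphi,D^2\varphi)$ were negative at $(t_0,x_0)$, then \eqref{strict} would hold for small $\eps$, contradicting Lemma \ref{lem:min}. So $\underline v$ is a supersolution.

For $\bar v$, take $y=\varphi-Y$, $z=D\varphi-Z$ and $\gamma=D^2\varphi-\Gamma$. Then
$$
\phi=\varphi_t-f(s,X,Y,Z,\Gamma)\le F_N(X,\gamma)+\varphi_t-f(s,X,Y,Z,D^2\varphi),
$$
and the same argument shows that $\bar v$ is a subsolution. By (H3), $\underline v=\bar v$, so $S$ is the graph of a continuous function. By (F1), this function is determined by the solution started at $(0,x_*)$. Both claims follow.
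\end{proof}

The next lemma turns the Markov property into smoothness. It is in the spirit of the descriptions of semimartingale functions of Markov processes by \c Cinlar et al.\ (1980) and Chitashvili and Mania (1997).

\begin{lemma}\label{lem:reg}
Let $X=X^{0,x_*}$ and $dU_s=b_s\,ds+\zeta_s'\,dX_s$ on $[0,T)$, with $U$, $b$ and $\zeta$ locally bounded. Suppose that each $U_s$ is a.s.\ a Borel function of $X_s$. Then $U_s=u(s,X_s)$ for a continuous function $u$ on $[0,T)\times\R^d$ that is locally in $W^{1,2}_q$ for all $q<\infty$. Moreover, $\cL u$ is locally bounded, and $\zeta_s=Du(s,X_s)$ and $b_s=\cL u(s,X_s)$ hold $ds\times dP$-a.e.
\end{lemma}

\begin{proof}
Fix $N$ and let $O=\{|x|<N+1\}$. Choose a smooth function $\chi$ with compact support in $[0,T)\times O$ and $\chi=1$ on $K_N$. The process $V_s=\chi(s,X_s)U_s$ has a bounded drift $\beta$ and a bounded diffusion coefficient. By Lebesgue's differentiation theorem, for a.e.\ $s$,
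$$
\beta_s=\lim_{h\downarrow0}\frac1h\E[V_{s+h}-V_s\,|\,\cF_s]\quad\mbox{in }L^1 .
$$
The right-hand side is a function of $X_s$, by the Markov property of $X$. Hence $\beta_s=\bar\beta(s,X_s)$ a.e., where the bounded Borel function $\bar\beta$ is the conditional expectation of $\beta$ given $(s,X_s)$ under $ds\times dP$.

Let $u_N$ be the solution in (F2) with right-hand side $\bar\beta$. Let $\theta$ be the minimum of $T$ and the first exit time of $X$ from $O$ after $s$. Both $V$ and $u_N(\cdot,X)$ vanish at $\theta$. So by (F3), on $\{X_s\in O\}$,
$$
V_s=-\E\Big[\int_s^\theta\bar\beta(r,X_r)\,dr\,\Big|\,\cF_s\Big]=u_N(s,X_s).
$$
Thus $U_s=u_N(s,X_s)$ on $\{(s,X_s)\in K_N\}$. By (F1) and continuity, the restrictions of $u_N$ to $K_N$ are consistent and define $u$. The formulas for $\zeta$ and $b$ follow from (F3), the uniqueness of the semimartingale decomposition and the invertibility of $\sigma$. Finally, $\cL u$ is locally bounded by (F1), because $b$ is.
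\end{proof}

\subsection{Main result}

Recall that admissible solutions are those of class $\cC$ in general, and all those of class $\cB$ under (H2). In particular, for $d=1$ no continuity of $\Gamma$ is required.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Assume {\rm(H1)} and at least one of {\rm(H3)} and {\rm(H4)}. Then the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] For some $x_*\in\R^d$, the {\rm 2BSDE} started at $(0,x_*)$ has an admissible solution.
\item[{\rm(b)}] The {\rm PDE} \eqref{pde} has a regular solution $v$.
\end{itemize}
If they hold, then:\\
{\bf 1.} The {\rm PDE} has comparison with growth $p$, and $v$ is its only viscosity solution with growth $p$.\\
{\bf 2.} For every $(t,x)\in[0,T)\times\R^d$, the {\rm 2BSDE} started at $(t,x)$ has exactly one admissible solution, namely
$$
(Y_s,Z_s,\Gamma_s,A_s)=(v,Dv,D^2v,\cL Dv)(s,X^{t,x}_s).
$$
\end{theorem}

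We comment on the statement before proving it.

\begin{remarks}\label{rem:main}\mbox{}\\
{\bf 1.} By Remark \ref{rem:class}, the theorem contains Theorem 4.9 of CSTV. If the solution in (a) satisfies \eqref{cstv1}--\eqref{cstv2}, then (F1) transfers these estimates to $Dv$, $D^2v$ and $\cL Dv$, and hence to the solution started at any other point.

\medskip\noindent
{\bf 2.} Condition (H2) holds if $d=1$. It also holds for semi-linear generators $f=\varphi(t,x,y,z)-\frac12\Tr[a(x)\gamma]$. Now let $\sigma=I$, and suppose that for constants $0\le c_1\le c_2$ and all $B\ge0$,
$$
\tfrac{c_1}2\Tr[B]\le f(t,x,y,z,\gamma)-f(t,x,y,z,\gamma+B)\le\tfrac{c_2}2\Tr[B].
$$
If $B\in\cS^d$ has eigenvalues $\lambda,\lambda\beta_2,\dots,\lambda\beta_d$ with $\lambda>0$, then the left-hand side of (H2) minus its right-hand side is at most
$$
\frac\lambda2\Big\{-c_1+\sum_{j=2}^d\big[(1-c_1)\beta_j^++(c_2-1)\beta_j^--\beta_j^2\big]\Big\}.
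$$
Maximizing over the $\beta_j$ shows that (H2) holds if
\begin{equation}\label{cordes}
(d-1)\max\{1-c_1,\,c_2-1\}^2\le4c_1 .
\end{equation}

\noindent
{\bf 3.} Let $f=f(\gamma)$ be smooth, uniformly elliptic, and convex or concave, and let $g$ be bounded and uniformly continuous. Then \eqref{pde} has a bounded continuous solution that is smooth for $t<T$ (Krylov, 1987; Wang, 1992). So the 2BSDE is well-posed in class $\cC$, whereas \eqref{cstv1}--\eqref{cstv2} would force $g\in C^2$.

In the other direction, let $d=1$, $f=|z|$ and $g=\cos$. The viscosity solution $\min\{\cos y:|y-x|\le T-t\}$ is not differentiable at $x=0$ for $t$ close to $T$. So no admissible solution starts at time $0$, although the data are Lipschitz.

\medskip\noindent
{\bf 4.} Conditions (H3) and (H4) cannot both be omitted. Let $d=1$, $f=-x^3z$ and $g=0$. For every smooth $\Phi$ vanishing on $[0,\infty)$, the function $\Phi(x^{-2}-2(T-t))$, extended by zero at $x=0$, is a bounded regular solution.
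\end{remarks}

\begin{proof}[Proof of Theorem \ref{thm:main}]
That (b) implies (a) was shown in Section \ref{sec:pde}.

Assume (a), and write $X=X^{0,x_*}$. By Proposition \ref{prop:markov}, Lemma \ref{lem:reg} applies to $U=Y$. It gives a continuous function $v$ on $[0,T)\times\R^d$, with $Dv$ continuous by (F2), such that $Y_s=v(s,X_s)$, $Z_s=Dv(s,X_s)$ and
\begin{equation}\label{Lv}
\cL v(s,X_s)=f(s,X_s,Y_s,Z_s,\Gamma_s)+\tfrac12\Tr[a(X_s)\Gamma_s]\qquad ds\times dP\mbox{-a.e.}
\end{equation}
The identity for $Z$ holds for all $s<T$, by continuity. We can therefore apply Lemma \ref{lem:reg} a second time, to the components of $Z$. By (F1), the resulting continuous functions are the components of $Dv$. So $Dv$ is locally in $W^{1,2}_q$ for all $q<\infty$, $\cL Dv$ is locally bounded, and $\Gamma_s=D^2v(s,X_s)$ a.e. By (F2), $D^2v$ is continuous on $[0,T)\times\R^d$.

Now \eqref{Lv} and (F1) give $v_t=f(t,x,v,Dv,D^2v)$ almost everywhere. The right-hand side is continuous, so $v\in C^{1,2}([0,T)\times\R^d)$ and the equation holds everywhere. By (B2) and (F1), $|v|\le C(1+|x|^p)$ and $v(s,\cdot)\to g$ locally uniformly as $s\to T$. This proves (b).

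\medskip\noindent
{\bf 1.} By (H1), $v$ is a viscosity solution, so it suffices to derive (H3) from (H4). Let $u$ and $w$ be as in (H3), and suppose that $k=\sup(v-w)/\psi>0$. By the growth and terminal conditions, the supremum is attained at a point with $t<T$. There $v-k\psi$ touches $w$ from below, and (H4) and \eqref{psi} give
$$
0\le-v_t+k\psi_t+f(t,x,v-k\psi,Dv-kD\psi,D^2v-kD^2\psi)\le-k\psi<0 .
$$
Hence $v\le w$. In the same way, if $k=\sup(u-v)/\psi>0$, then $v+k\psi$ touches $u$ from above at a point where
$$
0\ge-v_t-k\psi_t+f(t,x,v+k\psi,Dv+kD\psi,D^2v+kD^2\psi)\ge k\psi>0 .
$$
Hence $u\le v\le w$.

\medskip\noindent
{\bf 2.} The solution \eqref{rep} is admissible. By Proposition \ref{prop:markov}, any other admissible solution started at $(t,x)$ has the same $Y$. Since $\sigma$ is invertible, the martingale part of $Y$ determines $Z$, and the semimartingale decomposition of $Z$ determines $\Gamma$ and $A$.
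\end{proof}

\section{Bounded solutions of the heat equation 2BSDE}\label{sec:ex}

Let $\mu=0$, $\sigma=I$, $g=0$ and $f=-\frac c2\Tr[\gamma]$ with $c\ge0$. The PDE is $v_t+\frac c2\Delta v=0$, and the 2BSDE started at time $0$ is
\begin{equation}\label{heat}
dY_s=\tfrac{1-c}2\Tr[\Gamma_s]\,ds+Z_s'\,dW_s,\qquad dZ_s=A_s\,ds+\Gamma_s\,dW_s,\qquad Y_T=0 .
\end{equation}
Conditions (H1), (H3) and (H4) hold, as do all assumptions of CSTV on the data. Put
$$
\kappa=\tfrac14(d-1)(1-c)^2-c .
$$

\begin{theorem}\label{thm:ex}\mbox{}\\
{\bf 1.} If $\kappa\le0$, then zero is the only solution of \eqref{heat} of class $\cB$.\\
{\bf 2.} If $\kappa>0$, then for every $y\in\R$ there are a solution with $Y_0=y$ and a constant $C$ such that
$$
|Y_s|+|Z_s|+|\Gamma_s|+|A_s|\le C(T-s),\quad s\in[0,T].
$$
If also $c>1$, the solution can be chosen so that all four processes have continuous paths.
\end{theorem}

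Thus for every $d\ge2$, the theorem of CSTV becomes false if \eqref{cstv2} is omitted, or even replaced by continuity of the paths of $\Gamma$. For $d=2$, uniqueness in class $\cB$ holds exactly for $3-2\sqrt2\le c\le3+2\sqrt2$.

From the one-dimensional example in Section 7.1 of Soner et al.\ (2012) we borrow the idea of taking $\Gamma$ proportional to $Y/(T-s)$ and $A$ proportional to $Z/(T-s)$, and of following a quadratic form in $(Y,Z)$. Their solution is square integrable, and by Theorem \ref{thm:main} no bounded example exists in dimension one. The new ingredient here is the action of $\Gamma$ orthogonally to $Z$, which makes the quadratic form decay along every path.

\begin{proof}
If $\kappa\le0$, then \eqref{cordes} holds with $c_1=c_2=c$, and part 1 follows from Theorem \ref{thm:main}. Now let $\kappa>0$ and $y\ne0$.

\medskip\noindent
{\bf 1.} {\it A pathwise identity.} Write $\tau=T-s$, $\ell=5/\kappa$ and $\nu=2+\ell/2$. Let $G_s$ be a bounded symmetric matrix process with $G_sZ_s=Z_s$, and take
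\begin{equation}\label{fb}
\Gamma_s=-\frac{\ell Y_s}\tau\,G_s,\qquad A_s=-\frac\nu\tau\,Z_s .
\end{equation}
Then the first two equations in \eqref{heat} give
\begin{align*}
d|Z|^2&=\Big(-\frac{2\nu}\tau|Z|^2+\frac{\ell^2Y^2}{\tau^2}\Tr[G^2]\Big)ds-\frac{2\ell Y}\tau Z'dW,\\
d\frac{\ell Y^2}\tau&=\Big(\frac{\ell Y^2}{\tau^2}+\frac\ell\tau|Z|^2-(1-c)\frac{\ell^2Y^2}{\tau^2}\Tr[G]\Big)ds+\frac{2\ell Y}\tau Z'dW .
\end{align*}
The stochastic integrals cancel. With $R=|Z|^2+\ell Y^2/\tau$ and $\kappa_s=(1-c)\Tr[G_s]-\Tr[G_s^2]$, we obtain
\begin{equation}\label{R}
\frac{dR}{ds}=-\frac{4R}\tau+(\kappa-\kappa_s)\frac{\ell^2Y^2}{\tau^2}.
\end{equation}
Let $\beta=(1-c)/2$ and, for $z\ne0$,
$$
G(z)=\frac{zz'}{|z|^2}+\beta\Big(I-\frac{zz'}{|z|^2}\Big).
$$
If $G_s=G(Z_s)$, then $\kappa_s=\kappa$. If $G_s=I$, then $\kappa_s=-cd$.

\medskip\noindent
{\bf 2.} {\it Construction.} Since $G(z)$ is singular at $z=0$, we use $G_s=I$ for a short time after each visit of $Z$ to the origin. Start from $Y_0=y$ and any $Z_0\ne0$, and put $\theta_0^+=0$ and $\eps_n=(n+1)^{-2}$. For $n\ge1$, let $\theta_n$ be the first time $s\ge\theta_{n-1}^+$ with $Z_s=0$, or $T$ if there is none. Let $\theta_n^+=\theta_n+\eps_n(T-\theta_n)$. We solve \eqref{heat} forwards with the feedback \eqref{fb}, using
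$$
G_s=G(Z_s)\ \mbox{ on }[\theta_{n-1}^+,\theta_n),\qquad G_s=I\ \mbox{ on }[\theta_n,\theta_n^+).
$$
In the first regime the coefficients are locally Lipschitz on $\{Z\ne0\}$, and in the second they are linear. They have linear growth on $[0,T_1]$ for every $T_1<T$. So this defines a strong solution on $[0,\theta_\infty)$, where $\theta_\infty=\lim\theta_n$.

By \eqref{R}, the derivative of $\log(R/\tau^4)$ is zero in the first regime. In the second it lies between $0$ and $\ell(\kappa+cd)/\tau$. The integral of $1/\tau$ over all intervals of the second regime is at most $-\sum_{n\ge1}\log(1-\eps_n)=\log2$. Hence there are constants $C_1,C_2>0$ with
\begin{equation}\label{Rb}
C_1\tau^4\le R_s\le C_2\tau^4\quad\mbox{on }[0,\theta_\infty).
\end{equation}
It follows that $|Y|\le C\tau^{5/2}$, $|Z|\le C\tau^2$, $|\Gamma|\le C\tau^{3/2}$ and $|A|\le C\tau$ on this interval.

\medskip\noindent
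{\bf 3.} {\it The switching times tend to $T$.} Fix $T_1<T$ and set $T_2=T_1+(T-T_1)/4$, $E_n=\{\theta_n\le T_1\}$ and $\zeta_n=\theta_{n+1}\wedge T_2$. On $E_n$ we have $\theta_n^+\le\zeta_n$ and
$$
Z_{\theta_n^+}=\E\Big[Z_{\zeta_n}-\int_{\theta_n^+}^{\zeta_n}A_s\,ds\,\Big|\,\cF_{\theta_n^+}\Big].
$$
If $Z_{\zeta_n}\ne0$, then $\theta_{n+1}>T_2$, so $1_{E_n}Z_{\zeta_n}$ is non-zero for at most one $n$. The intervals of integration are disjoint, and $Z$ and $A$ are bounded. Therefore
\begin{equation}\label{sum}
\sum_{n\ge1}\E\big[1_{E_n}|Z_{\theta_n^+}|\big]<\infty .
\end{equation}
On the other hand, on $E_n$ we have $Z_{\theta_n}=0$. So $\Gamma_{\theta_n}$ is a multiple of $I$ with $|\Gamma_{\theta_n}|^2=\ell R_{\theta_n}/(T-\theta_n)$, which is bounded away from zero by \eqref{Rb}. On $[\theta_n,\theta_n^+)$, $\Gamma$ is an It\^o process whose coefficients are bounded uniformly in $n$. Hence, on $E_n$,
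$$
\E\Big[\big|Z_{\theta_n^+}-\Gamma_{\theta_n}(W_{\theta_n^+}-W_{\theta_n})\big|\,\Big|\,\cF_{\theta_n}\Big]\le C\eps_n .
$$
Since $\theta_n^+-\theta_n$ is $\cF_{\theta_n}$-measurable and at least $\eps_n(T-T_1)$, there is a $C_3>0$ with
$$
\E\big[1_{E_n}|Z_{\theta_n^+}|\big]\ge P[E_n]\,(C_3\sqrt{\eps_n}-C\eps_n).
$$
The sequence $P[E_n]$ is non-increasing, $\sum\eps_n<\infty$ and $\sum\sqrt{\eps_n}=\infty$. So \eqref{sum} forces $P[E_n]\to0$, and $\theta_\infty=T$ a.s. Setting all four processes equal to zero at $T$, we obtain the required solution.

\medskip\noindent
{\bf 4.} {\it Continuity.} If $c>1$, then $(d-1)\beta^2=\kappa+c>1$. On $[0,\theta_1)$, It\^o's formula gives
$$
d\log|Z|=dM+\Big(\big((d-1)\beta^2-1\big)\frac{\ell^2Y^2}{2\tau^2|Z|^2}-\frac\nu\tau\Big)ds
$$
for a continuous local martingale $M$. Since $Z$ is bounded, $M$ is bounded above on $[0,\theta_1\wedge T_1)$, and so it has a finite limit at the right end point. Then $\log|Z|$ is bounded below on this interval along almost every path. As $T_1<T$ is arbitrary, $\theta_1=T$ a.s. Thus $G_s=G(Z_s)$ throughout, and all four processes are continuous on $[0,T]$.
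\end{proof}

\end{document}
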